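\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bS}{\overline{\mathscr{S}}}
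\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Specan}{Specan}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\title[Torsion-free sheaves as direct images]{Torsion-free coherent analytic sheaves\\ as direct images of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which torsion-free coherent analytic sheaves are direct images of locally free sheaves under proper modifications. On a normal space which is Stein, Moishezon or of dimension at most three, we show that all of them are. The modification can be chosen Cohen-Macaulay and homeomorphic to a manifold. On locally irreducible Stein or Moishezon spaces, we find a necessary and sufficient condition, which concerns codimension one only. A global assumption is unavoidable: in each dimension at least four, there is a compact K\"ahler manifold with a torsion-free sheaf of rank two which is not such a direct image.
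\end{abstract}

\maketitle

\section{Introduction}

The direct image of a vector bundle under a proper modification is a torsion-free coherent analytic sheaf. This paper is about the converse: given a torsion-free coherent sheaf $\sS$ on a complex space $X$, are there a proper modification $\pi\colon Y\to X$ and a locally free sheaf $\sE$ on $Y$ with $\sS\cong\pi_*\sE$?

There is an obvious candidate for $\sE$. Let $\pi^T\sS$ denote $\pi^*\sS$ modulo torsion. By the work of H.~Rossi \cite{Ros68} and O.~Riemenschneider \cite{Rie71}, this sheaf is locally free for suitable $\pi$, and $Y$ may be taken smooth by Hironaka's theorem. But $\pi_*\pi^T\sS$ is in general larger than $\sS$. To describe the difference, we use the following notions.

\begin{defn}
Let $X$ be a locally irreducible complex space and $\sS$ a torsion-free coherent sheaf on $X$. Choose a resolution of singularities $\mu\colon M\to X$ such that $\mu^T\sS$ is locally free. Then
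\[\bS:=\mu_*\mu^T\sS\]
is the \emph{integral closure} of $\sS$. The \emph{multiplier algebra} $\cO_\sS$ is the sheaf of weakly holomorphic functions $a$ with $a\sS\subset\sS$.
\end{defn}

J.~Ruppenthal and M.~Sera \cite[Thm.~1.4]{RS17} proved that $\sS\cong\pi_*\pi^T\sS$ for all $\pi$ if the linear space associated to $\sS$ is normal. Such a sheaf is therefore the direct image of a vector bundle. Sera \cite[Thm.~4.1]{Ser16} dropped the normality assumption for certain sheaves of rank one and homological dimension at most one on Cohen-Macaulay spaces, taking for $\pi$ the monoidal transformation with respect to $\sS$. It is also essentially known from the theory of integral dependence \cite{Ree87,Gaf92,HS06} that the direct images of vector bundles on \emph{normal} modifications are exactly the sheaves with $\sS=\bS$ (see Lemma~\ref{lem:closure}).

All these results use $\sE=\pi^T\sS$, and this choice cannot work in general. A classical example, going back to the circle of ideas of \cite{RR78}, is the ideal
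\[\sJ=(x^4,x^3y,xy^3,y^4)\subset\cO_{\CC^2}.\]
It satisfies $x^2y^2\sJ\subset\sJ^2$. So $x^2y^2\in\pi_*\pi^T\sJ$ whenever $\pi^T\sJ$ is locally free, whether or not $Y$ is normal.

We show that this obstruction disappears if one allows other vector bundles, on modifications with cusps along divisors. Our main result is the following (see Section~\ref{sec:closure} for the notion of associated components).

\begin{thm}\label{thm:main}
Let $X$ be a connected locally irreducible complex space and $\sS\neq0$ a torsion-free coherent sheaf on $X$. Assume that each associated component of $\bS/\sS$ is Stein or Moishezon, as is the case if $X$ is Stein or Moishezon. Then the following are equivalent:
\begin{itemize}
\item[(1)] There are a proper modification $\pi\colon Y\to X$ and a locally free sheaf $\sE$ on $Y$ such that $\sS\cong\pi_*\sE$.
\item[(2)] Outside an analytic set of codimension at least two, $\sS$ is locally free over $\cO_\sS$.
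\item[(3)] Statement (1) holds with a Cohen-Macaulay space $Y$ whose normalization is a manifold and is mapped homeomorphically onto $Y$.
\end{itemize}
In (3), one can arrange that $\pi$ is biholomorphic over the set where $X$ is smooth and $\sS$ is locally free, and that $Y$ is projective if $X$ is projective.
\end{thm}

In the situation of \cite[Thm.~1.4]{RS17}, we have $\bS=\sS$, so that the assumption of Theorem~\ref{thm:main} is void. If $X$ is normal, then (2) always holds, and $\bS/\sS$ is supported in the set $\Sing\sS$ where $\sS$ is not locally free. This set has codimension at least two. As an irreducible curve is Stein or projective, we obtain:

\begin{cor}\label{cor:normal}
Let $X$ be a normal complex space which is Stein, or Moishezon, or of dimension at most three. Then \emph{every} torsion-free coherent sheaf on $X$ is the direct image of a locally free sheaf under a proper modification. On an arbitrary normal space, the same holds for every torsion-free coherent sheaf $\sS$ with $\dim\Sing\sS\leq1$.
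\end{cor}

In particular, there is no local obstruction on normal spaces, and one would like to omit the assumption on $X$ altogether. This is impossible, and both dimension bounds in the corollary are optimal:

\begin{thm}\label{thm:counter}
For each $n\geq4$, there are a compact K\"ahler manifold $X$ of dimension $n$ and a torsion-free coherent sheaf $\sS$ of rank two on $X$, with $\dim\Sing\sS=n-2$, which is not the direct image of a locally free sheaf under any proper modification of $X$.
\end{thm}

We do not obtain a criterion valid on all complex spaces, and we make no claim about the higher direct images of $\sE$.

The idea behind Theorem~\ref{thm:main} comes from the extended Rees algebra (see \cite{HS06}): an ideal $I$ of a ring $R$ is the contraction of the principal ideal $(u^{-1})$ of $R[Iu,u^{-1}]$. A modification has no room for a new variable $u$. But by Chevalley's lemma, the new variables are needed only up to a finite order, and up to this order they can be imitated by powers of the equation of a suitable exceptional divisor. The subring which they generate prescribes a cusp along this divisor. We produce the cusp by pinching, a construction familiar from singular curves (see \cite{Fer03} for a general treatment).

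In Section~\ref{sec:closure}, we collect the facts on integral closure and prove that (2) is necessary. Section~\ref{sec:mero} provides meromorphic sections on infinitesimal neighborhoods; the Stein or Moishezon assumption is used only through this section. The pinching is carried out in Section~\ref{sec:cusps}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

\section{Integral closure and direct images}\label{sec:closure}

Complex spaces have countable topology and, apart from infinitesimal neighborhoods, are reduced. Throughout, $X$ is connected and locally irreducible of dimension $n$, so that its normalization map is a homeomorphism, and $\sS$ is torsion-free of rank $r\geq1$. A \emph{general} point of an irreducible analytic set is a point outside a nowhere dense analytic subset. We use resolution of singularities, also in its embedded form, by modifications which are biholomorphic over the smooth locus \cite{AHV18}.

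For a coherent sheaf $\sQ$, the germs whose support has dimension at most $d$ form a coherent subsheaf $\sQ_{[d]}$ (see \cite{ST71}). The $d$-dimensional irreducible components of $\supp\sQ_{[d]}$, for $d\geq0$, are the \emph{associated components} of $\sQ$. They form a locally finite family. If $\sQ'\subset\sQ$ is a coherent subsheaf, then every irreducible component of $\supp\sQ'$ is an associated component of $\sQ$.

Any two modifications of $X$ are dominated by a resolution. So the projection formula shows that $\bS$ does not depend on the choice of $\mu$. The next lemma is the analytic form of standard facts on integral closure (cf.\ \cite{Ree87,HS06}).

\begin{lem}\label{lem:closure}
Let $\pi\colon Y\to X$ be a proper modification.
\begin{itemize}
\item[(i)] We have $\sS\subset\pi_*\pi^T\sS\subset\bS$.
\item[(ii)] If $Y$ is normal and $\sS\cong\pi_*\sE$ with $\sE$ locally free, then $\sS=\bS$.
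\end{itemize}
\end{lem}

\begin{proof}
Choose a resolution $\tau\colon M\to Y$ such that $\mu^T\sS$ is locally free for $\mu=\pi\circ\tau$. The natural maps $\sS\to\pi_*\pi^T\sS$ and $\pi^T\sS\to\tau_*\mu^T\sS$ are injective on dense open sets, and their sources are torsion-free. This gives (i). In (ii), the map $\pi^*\sS\to\sE$ induces $\mu^T\sS\subset\tau^*\sE$. Hence $\bS\subset\pi_*\tau_*\tau^*\sE=\pi_*\sE=\sS$.
\end{proof}

Thus $\sS=\pi_*\pi^T\sS$ holds for all $\pi$ if and only if $\sS=\bS$. If $\sS\neq\bS$, the space $Y$ in Theorem~\ref{thm:main} cannot be normal.

\begin{lem}\label{lem:necessary}
In Theorem~\ref{thm:main}, (1) implies (2), without any assumption on $\bS/\sS$.
\end{lem}

\begin{proof}
The positive-dimensional fibers of $\pi$ lie over an analytic set of codimension at least two. Over its complement, $\pi$ is finite, and the normalization of $X$ factors through $Y$. So $\pi$ is a homeomorphism there, $\pi_*\cO_Y$ consists of weakly holomorphic functions, and $\sS$ is locally free over $\pi_*\cO_Y$. Every non-zero free module over a domain has this domain as its ring of multipliers. Therefore $\pi_*\cO_Y=\cO_\sS$ on this complement.
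\end{proof}

Condition (2) is not automatic. It fails for the module $\CC+\CC t+t^3\CC\{t\}$ over $\CC\{t^3,t^4,t^5\}$, which is not free and has no additional multipliers.

\begin{rem}
Local irreducibility is not inherited by modifications: the blow-up of $(x^2,y^2)\subset\cO_{\CC^2}$ contains a Whitney umbrella. So it is a genuine part of assertion (3) that $Y$ is locally irreducible. The same ideal shows that the implication (1)$\Rightarrow$(3) of \cite[Thm.~1.3]{RS17} does not hold as stated, and $(x,y,z)\subset\cO_{\CC^3}$ shows this for (1)$\Rightarrow$(4). Our proofs use no results on linear spaces.
\end{rem}

\section{Meromorphic sections on infinitesimal neighborhoods}\label{sec:mero}

Let $Z$ be an irreducible analytic set of dimension $e$ in a complex space, $\sI_Z$ its ideal sheaf, and $Z_N:=(Z,\cO/\sI_Z^N)$. A \emph{meromorphic section} of a coherent sheaf $\sH$ on $Z_N$ is a section of the sheaf of fractions of $\sH$ whose denominators vanish on no local branch of $Z$. It is holomorphic at general points of $Z$.

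Finitely many meromorphic sections determine a coherent subsheaf of $\sH$ which they generate at general points, namely the sheaf of those germs of $\sH$ which are meromorphic linear combinations of them. Indeed, if $\sH'$ is spanned by local numerators, then this subsheaf is locally the preimage of $(\sH/\sH')_{[e-1]}$.

\begin{lem}\label{lem:mero}
Let $Z\subset X$ be irreducible of dimension $e$, and Stein or Moishezon. Let $N\geq1$.
\begin{itemize}
\item[(i)] There are meromorphic functions $\zeta_1,\dots,\zeta_e$ on $Z_N$ which restrict to local coordinates at general points of $Z$.
\item[(ii)] Let $\mu\colon M\to X$ be proper and holomorphic, and let $Z'\subset M$ be irreducible of dimension $e$ with $\mu(Z')=Z$. Then every coherent sheaf $\sH$ on $Z'_N$ is generated at general points by finitely many meromorphic sections.
\end{itemize}
\end{lem}

\begin{proof}
We first prove (i), and (ii) for $\mu=\mathrm{id}$. If $Z$ is Stein, then so is $Z_N$. Theorems A and B give the required functions and sections at one smooth point of $Z$, hence at general points.

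If $Z$ is Moishezon, we use Artin's theorem \cite[\S\,7, in particular Thm.~7.3]{Art70}: a compact complex space, reduced or not, whose reduction is Moishezon is the analytification of a proper algebraic space, and its coherent analytic sheaves are algebraic. The algebraic space $Z_N$ contains a dense open affine scheme. Algebraic sections over this open set are meromorphic on $Z_N$, and both assertions follow.

For general $\mu$, apply this to the coherent sheaf $\mu_*\sH$ on $Z_N$ and pull the sections back. This suffices because $\mu^*\mu_*\sH\to\sH$ is surjective over the dense open subset of $Z$ over which $Z'\to Z$ is finite.
\end{proof}

\section{Cusps along divisors}\label{sec:cusps}

In this section, $M$ is a manifold of dimension $n$ and $\sF$ is a locally free sheaf of rank $r$ on $M$.

\subsection{Cusp data}
Let $D\subset M$ be a smooth connected hypersurface and $L\geq1$. We write $\sM_D$ and $\sM_{D_L}$ for the sheaves of meromorphic functions on $D$ and $D_L$, and $K_q$ for the field $\sM_{D,q}$. In local coordinates $(x,t)=(x_1,\dots,x_{n-1},t)$ with $D=\{t=0\}$, we have
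\[\sM_{D_L,q}=K_q[t]/(t^L).\]
A \emph{meromorphic retraction} is a homomorphism $\rho\colon\sM_D\to\sM_{D_L}$ which is locally given, by means of Taylor's formula, by a substitution
\begin{equation}\label{eq:rho}
x_i\longmapsto x_i+\sum_{j=1}^{L-1}a_{ij}(x)\,t^j
\end{equation}
with meromorphic $a_{ij}$. We call $\rho$ \emph{holomorphic} if $\rho(\cO_D)\subset\cO_{D_L}$, that is, if the $a_{ij}$ are holomorphic.

Let $\xi_1,\dots,\xi_{n-1}$ be meromorphic functions on $D_L$ which restrict to coordinates at general points of $D$. Then there is exactly one meromorphic retraction with $\rho(\xi_i|_D)=\xi_i$ for all $i$. Indeed, these equations determine the $a_{ij}$ recursively in $j$, each step being a linear system with the Jacobian matrix of $\xi|_D$.

\begin{defn}
A \emph{cusp datum} for $\sF$ along $D$ consists of an integer $L\geq1$, a meromorphic retraction $\rho\colon\sM_D\to\sM_{D_L}$, and
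\begin{itemize}
\item[(a)] a sheaf of $\rho(\sM_D)$-subalgebras $\sA\subset\sM_{D_L}$ which is locally generated by finitely many sections,
\item[(b)] meromorphic sections $\lambda_1,\dots,\lambda_r$ of $\sF^*|_{D_L}$ which form a basis over $\sM_{D_L}$.
\end{itemize}
The datum is \emph{regular} if $\rho$ is holomorphic and, for each $q\in D$:
\begin{itemize}
\item[(R1)] if $\sA_q$ contains an element of order exactly $j$ in $t$, then it contains $t^j$ times a unit of $\cO_{D_L,q}$;
\item[(R2)] the $\rho(K_q)$-span of $\lambda_1,\dots,\lambda_r$ contains a basis of the $\cO_{D_L,q}$-module $(\sF^*|_{D_L})_q$.
\end{itemize}
\end{defn}

Let us express this in coordinates. If $\rho$ is holomorphic, we can choose the $x_i$ such that $x_i\equiv\rho(x_i|_D)$ modulo $t^L$. In such \emph{adapted} coordinates, $\rho$ is the inclusion of the constants into $K_q[t]/(t^L)$. Near $q$, the sheaf $\sA$ has a unique basis in reduced echelon form,
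\begin{equation}\label{eq:echelon}
\alpha_j=t^j+\sum_{j<i<L,\ i\notin\Gamma}c_{ji}(x)\,t^i\qquad(j\in\Gamma),
\end{equation}
where $\Gamma$ is the set of orders of non-zero elements of $\sA_q$. By Gaussian elimination, (R1) holds if and only if all $c_{ji}$ are holomorphic. Next, let $\varphi$ be a local holomorphic frame of $\sF^*$, and write $\lambda=\Lambda(x,t)\varphi$. Put
\begin{equation}\label{eq:frame}
\varphi':=\Lambda(x,0)^{-1}\lambda=\Big(1+\sum_{j=1}^{L-1}b_j(x)\,t^j\Big)\varphi .
\end{equation}
Then (R2) holds if and only if the matrices $b_j$ are holomorphic.

\subsection{Removing the poles}
From now on, we consider a locally finite family of pairwise disjoint smooth connected hypersurfaces $D\subset M$, each with a cusp datum. The integer $L$ may depend on $D$.

\begin{lem}\label{lem:regular}
There is a proper modification $\tau\colon M'\to M$ by a manifold, with center in the union of the $D$, such that each strict transform $D'$ is mapped biholomorphically onto $D$, the sheaves $\sM_{D'_L}$ and $\sM_{D_L}$ are identified by $\tau$, and the induced cusp data for $\tau^*\sF$ are regular.
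\end{lem}

\begin{proof}
Let $H$ be an effective divisor on $D$ with local equation $h(x)$. Blow up the preimage $\fc\subset\cO_M$ of $\cO_D(-H)$, which is locally the ideal $(t,h)$. The strict transform of $D$ lies in the smooth chart with coordinates $(x,t')$, where $t=ht'$, and is given there by $t'=0$. We resolve the singularities of the blow-up, which are disjoint from it, and call the result the \emph{transform by $H$}. It has all the stated properties except perhaps regularity. It can be performed for all $D$ at once.

\emph{Step 1.} By \eqref{eq:rho}, the retraction $\rho$ is holomorphic on the transform by $H$ if and only if all $h^ja_{ij}$ are holomorphic. In each chart, there is a smallest effective divisor $H$ with this property, and its formation commutes with restriction to open subsets. The property does not depend on the coordinates. Hence these local divisors glue, and the transform by the resulting divisor makes $\rho$ holomorphic.

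\emph{Step 2.} Now let $\rho$ be holomorphic, and use adapted coordinates $(x,t)$. On the transform by a divisor $H$, the coordinates $(x,t')$ are again adapted. The coefficients in \eqref{eq:echelon} and \eqref{eq:frame} are replaced by $h^{i-j}c_{ji}$ and $h^jb_j$. So the datum becomes regular if and only if these functions are holomorphic. All exponents of $h$ are positive. As in Step~1, there is locally a smallest such $H$, and these divisors glue.
\end{proof}

\subsection{Pinching}
We define subsheaves of $\cO_M$ and $\sF$ by
\begin{equation}\label{eq:YE}
\begin{split}
\cO_Y&:=\{f\in\cO_M\colon f|_{D_L}\in\sA\text{ along each }D\},\\
\sE&:=\{g\in\sF\colon\lambda_1(g),\dots,\lambda_r(g)\in\sA\text{ along each }D\}.
\end{split}
\end{equation}

\begin{lem}\label{lem:pinch}
If the cusp data are regular, then the topological space $M$ with the sheaf $\cO_Y$ is a Cohen-Macaulay complex space $Y$. The identity $\nu\colon M\to Y$ is its normalization, $\sE$ is locally free on $Y$, and $\nu^*\sE=\sF$.
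\end{lem}

\begin{proof}
Only the points of the $D$ need attention. Take adapted coordinates on a small polydisc $U$, and consider the finite map $\varpi=(x,t^L)\colon U\to U'$ onto a polydisc. The $\cO_{U'}$-module $\varpi_*\cO_U$ is free on the $\alpha_j$, $j\in\Gamma$, together with the $t^j$, $0\leq j<L$, $j\notin\Gamma$. Its subalgebra $\varpi_*\cO_Y$ is free on the $\alpha_j$, $j\in\Gamma$, together with the $t^{L+j}$, $j\notin\Gamma$. So $\Specan\varpi_*\cO_Y$ is a Cohen-Macaulay space.

The finite surjective map from $U$ to this space is biholomorphic off $\{t=0\}$. It is injective because $x$ and $t^L$ are sections of $\cO_Y$. Hence it is a homeomorphism, and it identifies the structure sheaf with $\cO_Y$. This proves the claims on $Y$ and $\nu$.

Lift $\varphi'$ from \eqref{eq:frame} to a local holomorphic frame $\varphi''$ of $\sF^*$. Since $\sA$ is a vector space over $\rho(\sM_D)$, a germ $g\in\sF$ lies in $\sE$ if and only if all $\varphi''_i(g)$ lie in $\cO_Y$. Thus $\varphi''$ identifies $\sE\subset\sF$ with $\cO_Y^r\subset\cO_M^r$.
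\end{proof}

\section{Construction of the modification -- Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Lemma~\ref{lem:necessary}, it remains to prove (2)$\Rightarrow$(3) and the last sentence of the theorem.

The algebra $\cO_\sS$ is coherent, and $X':=\Specan\cO_\sS\to X$ is a finite modification and a homeomorphism. The space $X'$ is locally irreducible, and $\sS$ is the direct image of a torsion-free sheaf $\sS'$ on $X'$. Every resolution of $X$ factors through $X'$, so $\sS$ and $\sS'$ have the same integral closure. The associated components on $X'$ are finite over those on $X$, hence Stein or Moishezon. Replacing $X$ by $X'$, we may thus assume:
\begin{center}
$\sS$ is locally free outside an analytic set of codimension at least two.
\end{center}

In this section, a \emph{component} is an associated component of $\bS/\sS$. Fix a resolution $\mu_0\colon M_0\to X$ such that $\sG:=\mu_0^T\sS$ is locally free and $\sI_Z\cO_{M_0}$ is invertible for every component $Z$. This is possible as the components form a locally finite family. Then $\bS=\mu_{0*}\sG$. We are going to attach a divisor $D_Z$ with a cusp datum to each component.

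\subsection{Reduction to a finite order}\label{sub:finite}
In this subsection and the next, $Z$ is a component of dimension $e$ and codimension $c\geq2$.

\begin{lem}\label{lem:multisection}
There is an irreducible analytic set $Z'\subset M_0$ of dimension $e$ with $\mu_0(Z')=Z$.
\end{lem}

\begin{proof}
Choose an irreducible component of the exceptional divisor of the blow-up of $\sI_Z$ which is mapped onto $Z$. Choose a prime divisor $D_0\subset M_0$ which is mapped onto this component. By Lemma~\ref{lem:mero}, there are meromorphic sections $f_0,\dots,f_l$ which generate $\sI_Z/\sI_Z^2$ at general points of $Z$. Over these points, they embed the exceptional divisor into $Z\times\PP^l$. We may assume that $f_0$ does not vanish identically on $D_0$.

The $f_i/f_0$ are then meromorphic functions on $D_0$. At a general point $p\in D_0$, the map $D_0\to Z$ is a submersion, and $c-1$ of these functions are coordinates on its fiber. The closure of their common level set through $p$ is analytic. Let $Z'$ be its irreducible component through $p$. Near $p$, it is mapped biholomorphically to an open subset of $Z$, and the claim follows.
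\end{proof}

Let $\sS_Z\subset\bS$ be the coherent sheaf of germs whose class in $\bS/\sS$ is supported in $Z$.

\begin{lem}\label{lem:chevalley}
There are an integer $N\geq1$ and a non-empty open set $\Omega\subset Z'$ such that for all $p\in\Omega$ and $z=\mu_0(p)$:
\begin{equation}\label{eq:chevalley}
g\in(\sS_Z)_z\ \text{ and }\ \mu_0^*g\in(\sI_{Z'}^N\sG)_p\quad\Longrightarrow\quad g\in\sS_z .
\end{equation}
\end{lem}

\begin{proof}
Choose open sets $U\subset X$ and $U'\subset\mu_0^{-1}(U)$ such that $Z'\cap U'\to Z\cap U$ is a biholomorphic map of connected manifolds. Let $\sP_N$ be the kernel of
\[\sS_Z|_U\longrightarrow\mu_{0*}\big((\sG/\sI_{Z'}^N\sG)|_{U'}\big).\]
The sheaves $\sQ_N:=(\sP_N+\sS)/\sS$ are coherent on $U$ and supported in $Z$, and they decrease with $N$. We have to find $N$ and a point of $Z\cap U$ at which $\sQ_N$ vanishes.

Fix $z_0\in Z\cap U$. The localizations of the stalks $\sQ_{N,z_0}$ at the prime ideal $\sI_{Z,z_0}$ have finite length. So they are constant for $N\geq N_0$, say, and then the support of $\sQ_{N_0}/\sQ_N$ is nowhere dense in $Z\cap U$. By Baire's theorem, there is a point $z\in Z\cap U$ with $\sQ_{N,z}=\sQ_{N_0,z}$ for all $N\geq N_0$. Let $p\in Z'\cap U'$ be the point over $z$. Hats will denote completions at $z$ and at $p$.

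We claim that $\widehat\cO_{X,z}\to\widehat\cO_{M_0,p}$ is injective. Take a finite map $x\colon(X,z)\to(\CC^n,0)$. The Jacobian determinant of $x\circ\mu_0$ is not identically zero near $p$. Hence $\CC[[x]]\to\widehat\cO_{M_0,p}$ is injective. The ring $\widehat\cO_{X,z}$ is integral over $\CC[[x]]$, and it is a domain, being the completion of an analytic local domain. So each of its non-zero ideals meets $\CC[[x]]$ non-trivially, which gives the claim.

The module $\widehat\sS_{Z,z}$ embeds into a free module and has rank $r$. Its image generates the free module $\widehat\sG_p$ of rank $r$. Passing to quotient fields, we see that $\widehat\sS_{Z,z}\to\widehat\sG_p$ is injective. So the preimages of the $\fm_p^N\widehat\sG_p$ have intersection zero.

Chevalley's lemma \cite{Che43} says that, in a finite module over a complete noetherian local ring, a decreasing sequence of submodules with intersection zero tends to zero in the $\fm$-adic topology. (The version for ideals implies this one by passing to the trivial extension of the ring by the module.) Thus, for each $b$, we have $\sP_{N,z}\subset\fm_z^b(\sS_Z)_z$ for large $N$. Therefore
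\[\sQ_{N_0,z}\subset\bigcap\nolimits_b\fm_z^b(\sS_Z/\sS)_z=0 .\qedhere\]
\end{proof}

\subsection{A family of monomial curves}\label{sub:curves}
With $N$ from Lemma~\ref{lem:chevalley}, put
\[d:=N+2,\qquad m:=c+r+1,\qquad W:=d^{m-1},\qquad L:=d^m,\]
and
\[w_1:=W,\qquad w_i:=W+d^{i-2}\quad(2\leq i\leq m).\]
We abbreviate $k_j:=w_{c+1+j}$ for $0\leq j\leq r$, and we introduce variables $y=(y_1,\dots,y_c)$ and $u=(u_0,\dots,u_r)$.

\begin{lem}\label{lem:weights}
For each field $K$, the substitution $y_i\mapsto t^{w_i}$, $u_j\mapsto t^{k_j}$ defines an injective homomorphism
\[\iota\colon K[y,u]/(y,u)^d\longrightarrow K[t]/(t^L).\]
\end{lem}

\begin{proof}
The monomial with exponent $\beta=(\beta_1,\dots,\beta_m)$ is sent to $t$ raised to the power
\[|\beta|\,d^{m-1}+\sum\nolimits_{i=2}^m\beta_id^{i-2}.\]
If $|\beta|\geq d$, this number is at least $L$. If $|\beta|<d$, the displayed sum is its expansion in base $d$. So it is less than $L$, and it determines $\beta$.
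\end{proof}

Let $s=(s_1,\dots,s_{c-1})$, and consider the polynomial map $(t,s)\mapsto y$ given by
\begin{equation}\label{eq:arc}
y_1=t^W+s_1t^L,\qquad y_2=ty_1,\qquad y_i=t^{w_i}+s_{i-1}t^L\quad(3\leq i\leq c).
\end{equation}
As $w_2=W+1$, we have $y_i\equiv t^{w_i}$ modulo $t^L$ for all $i$. The map is birational, with inverse
\begin{equation}\label{eq:inverse}
t=\frac{y_2}{y_1},\qquad s_1=\frac{y_1-t^W}{t^L},\qquad s_{i-1}=\frac{y_i-t^{w_i}}{t^L}\quad(3\leq i\leq c).
\end{equation}

The hyperplane $\{t=0\}$ appears on a blow-up of $\CC^c_y$. To see this, let $v$ be the order of vanishing along it. Let $h\in\CC[y]$ be a common denominator of $t$ and the $s_i$ with $v(h)>0$, and put
\[\fb_0:=\{f\in\CC[y]\colon v(f)\geq v(h)\}.\]
This ideal contains a power of $(y)$. The chart $\CC[y][\fb_0/h]$ of its blow-up contains $\CC[t,s]$ and is a finitely generated subalgebra of $\CC[t,s]_{(t)}$. So the blow-up contains a Zariski open subset of $\CC^c_{t,s}$ which meets $\{t=0\}$.

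We transfer this to $M_0$. Choose $N_1\geq3L$ with $(y)^{N_1}\subset\fb_0$. Lemma~\ref{lem:mero} provides
\begin{itemize}
\item meromorphic functions $\zeta_1,\dots,\zeta_e$ on $Z_{N_1}$ which are coordinates at general points of $Z$,
\item meromorphic sections $y_1,\dots,y_c$ of $\sI_{Z'}/\sI_{Z'}^{N_1}$ which generate this sheaf at general points of $Z'$,
\item meromorphic sections $\varepsilon_1,\dots,\varepsilon_r$ of $\sG^*|_{Z'_{N_1}}$ which form a basis at general points of $Z'$.
\end{itemize}
Evaluate generators of $\fb_0$ at these $y_i$. By Section~\ref{sec:mero}, the resulting meromorphic functions determine a coherent ideal of $\cO_{Z'_{N_1}}$. Let $\fb_Z\subset\cO_{M_0}$ be its preimage.

Fix a general point $p_0\in\Omega$. Choose holomorphic representatives of $\zeta$ on $X$ near $\mu_0(p_0)$, and of $y$ and $\varepsilon$ on $M_0$ near $p_0$. Then $(\zeta,y)$ are coordinates near $p_0$, with $Z'=\{y=0\}$, and $\fb_Z$ is generated by $\fb_0$ there. Hence the blow-up of $\fb_Z$ contains an open set with coordinates $(\zeta,s,t)$ in which \eqref{eq:arc} holds. We call it the \emph{distinguished chart}. Let $D_Z$ be the irreducible component of the preimage of $Z'$ which contains the hypersurface $\{t=0\}$ of this chart. It is mapped onto $Z'$.

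\subsection{The cusp data}\label{sub:data}
For a component $Z$ of codimension one, let $D_Z$ be the unique prime divisor of $M_0$ which is mapped onto $Z$.

Blow up the locally finite product of all $\fb_Z$, and resolve. We obtain a proper modification $\tau\colon M_1\to M_0$ by a manifold on which the strict transforms of all $D_Z$ are smooth and pairwise disjoint. We denote them again by $D_Z$. The map from $M_1$ to the blow-up of a single $\fb_Z$ is biholomorphic over general points of $D_Z$, since that blow-up is smooth there. So, after removing a nowhere dense subset of $\{t=0\}$ and shrinking, we may regard the distinguished chart as a chart of $M_1$. Put $\mu_1:=\mu_0\circ\tau$ and
\[\sF:=\tau^*\sG\otimes\cO_{M_1}\Big(\sum\nolimits_Zk_0(Z)D_Z\Big),\]
where $Z$ runs through the components of codimension at least two and $k_0(Z)$ is the number $k_0$ of Section~\ref{sub:curves}. The divisors in this sum are exceptional over the manifold $M_0$. By Riemann's extension theorem, $\tau_*\sF=\sG$, and so
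\begin{equation}\label{eq:upper}
\mu_{1*}\sF=\bS .
\end{equation}
We now define $L$, $\rho$ and $\lambda$ along $D=D_Z$.

\emph{Codimension at least two.} Let $L$ be as in Section~\ref{sub:curves}. The $\zeta_i$, $y_i$ and $\varepsilon_j$ pull back to meromorphic objects on $D_{N_1}$. Orders of vanishing along the connected hypersurface $D$ can be read off in the distinguished chart. Thus \eqref{eq:inverse} defines $t$ as a meromorphic function on $D_{N_1-W}$, of order one along $D$. It then defines the $s_i$ as meromorphic functions on $D_{N_1-W-L}$. Note that $N_1-W-L>L$. In the distinguished chart, these functions are the coordinates of the same name.

Let $\rho$ be the meromorphic retraction of $D_L$ determined by $\xi=(\zeta,s)$. Near $D$, we have $\sF^*=\sI_D^{k_0}\tau^*\sG^*$. Therefore
\begin{equation}\label{eq:lambda}
\lambda_1:=t^{k_0}\Big(\varepsilon_1+\sum_{j=1}^rt^{k_j}\varepsilon_j\Big),\qquad\lambda_i:=t^{k_0}\varepsilon_i\quad(2\leq i\leq r)
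\end{equation}
is a meromorphic basis of $\sF^*|_{D_L}$.

\emph{Codimension one.} Near a general point $z_0\in Z$, the sheaf $\sS$ is free, and $\mu_1$ is the normalization map and is biholomorphic off $Z$. Choose $L$ such that $\sI_D^L\subset\cO_X$ near $z_0$. By Lemma~\ref{lem:mero}, there are meromorphic functions $\zeta_1,\dots,\zeta_{n-1}$ on $Z_L$ which are coordinates at general points of $Z$, and $r$ meromorphic sections of $\sS^*|_{Z_L}$ which form a basis at general points. Let $\rho$ be determined by the pullback of $\zeta$ to $D_L$, and let $\lambda$ be the pullback of these sections.

In both cases, for $q\in D$ and $z=\mu_1(q)$, we define
\begin{equation}\label{eq:A}
\sA_q:=\text{the $\rho(K_q)$-algebra generated by $\mu_1^*\cO_{X,z}$ and $\lambda_1(\sS_z),\dots,\lambda_r(\sS_z)$}.
\end{equation}
These stalks form a sheaf which is locally finitely generated. Indeed, let $x=(x_1,\dots,x_l)$ be the pullback of the coordinates of a local embedding of $X$. The differences $x_i-\rho(x_i|_D)$ are nilpotent. So, for a holomorphic germ $F$, Taylor's formula gives the finite sum
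\[F(x)=\sum\nolimits_\beta\tfrac1{\beta!}\,\rho\big((\partial^\beta F)(x|_D)\big)\,\big(x-\rho(x|_D)\big)^\beta .\]
Hence $\sA$ is locally generated by the $x_i$ and the values of the $\lambda_i$ on local generators of $\sS$.

Thus we have cusp data for $\sF$ along all $D_Z$. Apply Lemma~\ref{lem:regular} to obtain $M\to M_1$ with regular data, and then Lemma~\ref{lem:pinch} to obtain $Y$ and $\sE$. Let $\mu\colon M\to X$ be the composed map. By \eqref{eq:A}, the pullback of $\cO_X$ lies in $\cO_Y$. So $\mu$ induces a proper modification
\[\pi\colon Y\to X,\]
and $Y$ has the properties required in (3). By \eqref{eq:A} again, the sections of $\sS$ pull back to sections of $\sE$. Together with \eqref{eq:upper} and the projection formula, this gives
\[\sS\subset\pi_*\sE\subset\bS .\]
All components lie in the set where $X$ is singular or $\sS$ is not locally free. So all our modifications can be chosen biholomorphic over its complement.

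\subsection{The direct image}
Suppose that $\sQ':=\pi_*\sE/\sS$ is not zero, and let $Z$ be an irreducible component of its support. Then $Z$ is an associated component of $\bS/\sS$. Put $D=D_Z$. The modification $M\to M_1$ is biholomorphic at general points of $D$, so we may compute on $M_1$ there.

\emph{First, let $Z$ have codimension one.} Take a general point $z\in Z$ close to $z_0$, and let $q\in D$ be the point over it. The $\zeta_i$ are represented by elements of $\cO_{X,z}$ and are coordinates on $D$ at $q$. Hence $\rho(\cO_{D,q})$ is contained in $\cO_{X,z}/\sI_D^L$. The $\lambda_i$ are given by a basis of $\sS^*_z$, so they map $\sS_z$ into $\cO_{X,z}/\sI_D^L$. Consequently, $\sA_q$ is the $\rho(K_q)$-span of $\cO_{X,z}/\sI_D^L$.

The coherent $\rho(\cO_D)$-module $\cO_{M_1}/\cO_X$ is locally free at general points. Therefore $\sA_q\cap\cO_{D_L,q}=\cO_{X,z}/\sI_D^L$. By \eqref{eq:YE}, this means that $\cO_{Y,q}=\cO_{X,z}$ and $\sE_q=\sS_z$. So $\sQ'_z=0$, a contradiction.

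\emph{Now let $Z$ have codimension at least two.} Take a general point $q\in D$ in the distinguished chart, with images $p\in\Omega$ and $z\in Z$. We may assume that $z$ lies on no other irreducible component of $\supp\sQ'$. Then $(\pi_*\sE)_z\subset(\sS_Z)_z$. We write $\CC\{\zeta\}$ for the ring of convergent power series centered at $\zeta(z)$. It is a subring both of $\cO_{X,z}$ and of $K:=K_q$.

In the coordinates $(\zeta,s,t)$, the retraction $\rho$ is the inclusion of $K$ into $K[t]/(t^L)$. For $f\in\cO_{M_0,p}$, let $[f]\in\CC\{\zeta\}[y]/(y)^d$ be its Taylor polynomial with respect to $y$. By \eqref{eq:arc}, the pullback of $f$ to $D_L$ is $\iota[f]$, with $\iota$ from Lemma~\ref{lem:weights}. For $g\in\bS_z$, put $g_j:=[\varepsilon_j(\mu_0^*g)]$. By \eqref{eq:lambda}, we have $\lambda_i(g)=\iota(\Lambda_i(g))$, where
\[\Lambda_1(g):=u_0\Big(g_1+\sum_{j=1}^ru_jg_j\Big),\qquad\Lambda_i(g):=u_0g_i\quad(2\leq i\leq r).\]
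Let $B\subset K[y,u]/(y,u)^d$ be the $K$-linear span of
\begin{itemize}
\item the $[\mu_0^*f]$ with $f\in\cO_{X,z}$,
\item the $\Lambda_i(f)$ with $f\in\sS_z$ and $1\leq i\leq r$,
\item all multiples of $u_0^2$.
\end{itemize}
Since $\sS_z$ is an $\cO_{X,z}$-module, $B$ is a subalgebra. So \eqref{eq:A} gives $\sA_q\subset\iota(B)$.

Let $g\in(\pi_*\sE)_z$. Then $\lambda_1(g)\in\sA_q$. As $\iota$ is injective, we get $\Lambda_1(g)\in B$. Compare the coefficients of the monomials $u_0u_jy^\beta$ with $1\leq j\leq r$ and $|\beta|<d-2=N$. Among the generators of $B$, only the $\Lambda_1(f)$ contain such monomials. Hence there are finitely many $f^{(\kappa)}\in\sS_z$ and $\gamma_\kappa\in K$ such that
\[g_j\equiv\sum\nolimits_\kappa\gamma_\kappa f^{(\kappa)}_j\mod(y)^N\qquad\text{for all }j=1,\dots,r.\]
This is a system of linear equations for the $\gamma_\kappa$ with coefficients in $\CC\{\zeta\}$. Being solvable over $K$, it is solvable over the quotient field of $\CC\{\zeta\}$. After clearing denominators, we find $a,a_\kappa\in\CC\{\zeta\}\subset\cO_{X,z}$ with $a\neq0$ and
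\[\mu_0^*\Big(ag-\sum\nolimits_\kappa a_\kappa f^{(\kappa)}\Big)\in(\sI_{Z'}^N\sG)_p .\]
The germ in parentheses lies in $(\sS_Z)_z$. So \eqref{eq:chevalley} yields $ag\in\sS_z$.

Applying this to finitely many generators, we see that $\sQ'_z$ is annihilated by a non-zero element of $\CC\{\zeta\}$. Such an element does not vanish identically on $Z$ near $z$. This contradicts $Z\subset\supp\sQ'$. We have shown that
\[\pi_*\sE=\sS .\]

\subsection{Projectivity}
Let $X$ be projective, and choose all resolutions as compositions of blow-ups. Let $\sL$ be an ample line bundle on the manifold obtained after Step~1 in the proof of Lemma~\ref{lem:regular}. Its dual has a meromorphic basis on each $D_L$. In Step~2, we may enlarge the divisors $H$ so that (R2) holds for this basis as well. By Lemma~\ref{lem:pinch}, the pullback of $\sL$ to $M$ then comes from a line bundle on $Y$.

Next, let $\fc$ be the ideal blown up in Step~2. Near the strict transform of $D$, the invertible sheaf $\fc\cO_M$ is generated by local equations $h(x)$ of $H$, written in adapted coordinates. Modulo the $L$-th power of the ideal of this strict transform, its transition functions lie in $\rho(\cO_D)$. So they are units of $\cO_Y$, and $\fc\cO_M$ comes from $Y$. The same is true for the exceptional divisors of the final resolution, which do not meet the strict transforms.

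A suitable tensor product of powers of these line bundles is ample on $M$. Thus there is a line bundle on $Y$ whose pullback under the finite surjective map $\nu$ is ample. The space $Y$ is Moishezon, hence an algebraic space, and the Nakai-Moishezon criterion shows that this line bundle is ample. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{A counter-example -- Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

The cusps of Section~\ref{sec:main} required many meromorphic functions near the components. The next lemma shows that, without them, there may be no non-normal modifications at all along a submanifold.

\begin{lem}\label{lem:rigid}
Let $X$ be a compact connected manifold and $Z\subset X$ a connected submanifold of codimension two. Let $\sigma\colon\widetilde X\to X$ be its blow-up, with exceptional divisor $P$. Assume that no hypersurface of $P$ is mapped onto $Z$. Then, for every proper modification $\pi\colon Y\to X$, there is an analytic set $B\subset X$ not containing $Z$ such that $Y$ is smooth over $X\setminus B$.
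\end{lem}

\begin{proof}
We first show:
\begin{equation}\label{eq:small}
\text{if $A\subset\widetilde X$ is analytic and $P\not\subset A$, then $Z\not\subset\sigma(A)$.}
\end{equation}
We may assume that $A$ is irreducible. Suppose $Z\subset\sigma(A)$. If $A\subset P$, then $A$ is a hypersurface of $P$. Otherwise $\sigma(A)$ is irreducible and strictly larger than $Z$, so $A$ is a hypersurface of $\widetilde X$. In both cases, $A\cap P$ is a hypersurface of $P$ which is mapped onto $Z$. This proves \eqref{eq:small}.

Let $G\subset\widetilde X\times Y$ be the graph of the bimeromorphic map $f=\pi^{-1}\circ\sigma$, with projections $p_1$ and $p_2$. The center of $p_1$ has codimension at least two. We apply \eqref{eq:small} to it, and to the strict transforms of the irreducible components other than $Z$ of the center of $\pi$. This gives an analytic set $B\not\supset Z$ such that, over $X^\circ:=X\setminus B$, the map $f$ is holomorphic and $\pi$ is biholomorphic off $Z$. Over $X^\circ$, the map $f$ is also proper and surjective.

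The set $A_1:=p_1(\supp\Omega^1_{G/Y})$ is analytic in $\widetilde X$. Over $X^\circ$, it is the set where $f$ is not an immersion. Since $\sigma=\pi\circ f$, the kernel of $df$ at a point of $P$ is contained in the tangent line to the fiber of $P\to Z$.

Assume that $P\subset A_1$. Then $f$ is constant on the fibers of $P$ over $X^\circ$. So $\pi$ is a finite modification of the manifold $X^\circ$, and hence biholomorphic over it.

Assume now that $P\not\subset A_1$. By \eqref{eq:small}, we may add $\sigma(A_1)$ to $B$, so that $f$ is an immersion over $X^\circ$. Let $F\cong\PP^1$ be a fiber of $P$ over $X^\circ$. The map from $F$ to the normalization of the curve $f(F)$ is an unramified covering, hence an isomorphism. So there is a point $q\in F$ with $f^{-1}(f(q))=\{q\}$. As $f$ is a proper surjective immersion and $Y$ is reduced, $Y$ is smooth at $f(q)$. Thus the analytic set $A_2:=p_1(p_2^{-1}(Y_{\mathrm{sing}}))$ does not contain $P$. By \eqref{eq:small}, we may add $\sigma(A_2)$ to $B$, and the lemma follows.
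\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $V$ be a K3 surface with $\Pic V=0$. Such surfaces exist and are K\"ahler (see \cite{Huy16}). By a theorem of Kobayashi \cite{Kob80}, we have $H^0(V,\Sym^k\Omega^1_V)=0$ for all $k\geq1$. The Picard group of the bundle $\PP(T_V)$ of tangent lines is generated by $\cO(1)$. The sections of $\cO(k)$ are the sections of $\Sym^k\Omega^1_V$ for $k\geq0$, and there are none for $k<0$. Hence $\PP(T_V)$ contains no hypersurface.

Let $\Delta\subset V\times V$ be the diagonal, and put
\[X:=V\times V\times\PP^{n-4},\qquad Z:=\Delta\times\PP^{n-4}.\]
The exceptional divisor of the blow-up $\sigma$ of $Z$ is $P=\PP(T_V)\times\PP^{n-4}$. A hypersurface of $P$ which is mapped onto $Z$ would cut out a hypersurface on a general slice $\PP(T_V)\times\{b\}$. So Lemma~\ref{lem:rigid} applies.

Let $\sV$ be the pullback of $\Omega^1_V$ from the first factor of $X$. The conormal sheaf of $Z$ is isomorphic to $\sV|_Z$. Hence $\sI_Z\sV/\sI_Z^2\sV\cong(\sV\otimes\sV)|_Z$, and we can define
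\[\sS:=\ker\big(\sI_Z\sV\longrightarrow\Lambda^2\sV|_Z\big).\]
This sheaf is torsion-free of rank two, and $\Sing\sS=Z$. Locally, let $\sI_Z=(x,y)$, and choose a frame of $\sV$ which corresponds along $Z$ to the classes of $x$ and $y$. Then $\sS\subset\cO^2$ is generated by
\[(x,0),\qquad(y,x),\qquad(0,y).\]
On the chart of $\widetilde X$ where $y/x$ is holomorphic, these sections generate $x\cO^2$. The other chart is symmetric. So $\sigma^T\sS=\sI_Z\cO_{\widetilde X}\otimes\sigma^*\sV$, and $\bS=\sI_Z\sV$. In particular, $\sS\neq\bS$ at every point of $Z$.

Suppose that $\sS\cong\pi_*\sE$ for a proper modification $\pi\colon Y\to X$ and a locally free sheaf $\sE$. By Lemma~\ref{lem:rigid}, the space $Y$ is smooth over an open set which meets $Z$. By Lemma~\ref{lem:closure}\,(ii), we have $\sS=\bS$ on this open set. This is a contradiction.
\end{proof}

\end{document}
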